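\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Question*}{Question}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
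\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Twisted forms in elliptic curves and Abelian varieties]
{Twisted forms of $\mu_p$ and $\mu_p\oplus\ZZ/p\ZZ$ in elliptic curves and Abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any function field of characteristic $p$. We show that all twisted forms of $\mu_p$ over $K$ lie in elliptic curves if and only if $p\leq11$. For symplectic twisted forms of $\mu_p\oplus\ZZ/p\ZZ$ the condition is $p\leq5$. This settles two questions of Liedtke for all finitely generated fields and corrects the published answer to the second.

We also pass to higher dimension. Over $k((t))$, with $k$ algebraically closed and $p\geq5$, the least $g$ such that every twisted form of $\mu_p\oplus\ZZ/p\ZZ$ lies in an Abelian variety of dimension $g$ is $\varphi(p-1)$.
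\end{abstract}

\maketitle

\section*{Introduction}

Raynaud proved that a finite commutative group scheme over a field is always a subgroup scheme of some Abelian variety \cite[Th\'eor\`eme 3.1.1]{bbm}. How large must this Abelian variety be? For a field $K$ of characteristic $p>0$, Liedtke \cite{li} singled out the first two cases of this problem.

\begin{Question*}[$\mathbf A$]
Is each twisted form of $\mu_p$ over $K$ contained in an elliptic curve over $K$? Equivalently, is each class in $K^\times/K^{\times(p-1)}$ a Hasse invariant?
\end{Question*}

Call a twisted form of $\mu_p\oplus\ZZ/p\ZZ$ \emph{symplectic} if it carries a nondegenerate alternating pairing with values in $\mu_p$.

\begin{Question*}[$\mathbf B$]
Is each symplectic twisted form of $\mu_p\oplus\ZZ/p\ZZ$ over $K$ contained in an elliptic curve over $K$?
\end{Question*}

By \cite{li}, both answers are positive for all finite fields except $\FF_p$ with $p\geq19$, where they are negative. It is also shown there that (A) holds for $p\leq11$ and for the fields $k((t))$. It fails for $k(t)$ if $p\geq13$ and for function fields of elliptic curves if $p\geq17$. These counterexamples come from cyclic covers of genus $0$ or $1$, whose genus is too small for them to dominate the Igusa curve. That argument gives nothing once the genus of $K$ reaches that of the Igusa curve.

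We remove all restrictions on genus, transcendence degree and constant field. By a \emph{function field} we mean a finitely generated transcendental extension of an arbitrary field.

\begin{Main}\label{mainA}
For a function field of characteristic $p$, Question (A) has a positive answer if and only if $p\leq11$. For an ample field it has a positive answer in every positive characteristic.
\end{Main}

Ample fields include $k((t))$ and the infinite algebraic extensions of $\FF_p$. In particular, Hasse invariants violate the Hasse principle over \emph{every} global field of characteristic $p\geq13$.

Theorems 5.4 and 5.5 of \cite{li} assert that (B) holds whenever $p\leq11$, and for $k((t))$ whenever $k$ is perfect. Both assertions are incorrect, see Remark \ref{error}. The correct ranges are as follows.

\begin{Main}\label{mainB}
Question (B) has a positive answer
\begin{enumerate}
\item for every field of characteristic $p\leq5$,
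\item for a function field if and only if $p\leq5$, and
\item for $k((t))$ with $k$ perfect if and only if $p\leq7$.
\end{enumerate}
If $p\geq11$, it has a negative answer for every field that admits a discrete valuation.
\end{Main}

The bound $5$ also governs which mod $p$ Galois representations over $\QQ$ come from elliptic curves, see \cite{st} and \cite{ca}. Together with the results of \cite{li} on finite fields, we obtain a complete list.

\begin{Corollary*}
Let $K$ be a finitely generated field of characteristic $p$.
\begin{enumerate}
\item (A) fails if and only if $K=\FF_p$ with $p\geq19$, or $K$ is infinite and $p\geq13$.
\item (B) fails if and only if $K=\FF_p$ with $p\geq19$, or $K$ is infinite and $p\geq7$.
\end{enumerate}
\end{Corollary*}

Finally, we return to the dimension in Raynaud's theorem. No bound independent of $p$ repairs Question (B). Let $\varphi$ be Euler's function and put
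$$
\varphi_{\min}(p)\,:=\,\min\{\varphi(e)\mid e\geq p-1\}\,\gg\,p/\log\log p .
$$

\begin{Main}\label{mainC}
Let $K$ be a field of characteristic $p\geq5$ that admits a discrete valuation.
\begin{enumerate}
\item Some twisted form of $\mu_p\oplus\ZZ/p\ZZ$ over $K$ lies in no Abelian variety of dimension less than $\varphi(p-1)$.
\item Some symplectic one lies in no Abelian variety of dimension less than $\varphi_{\min}(p)/2$.
\item If $K=k((t))$ with $k$ algebraically closed, then every twisted form lies in an Abelian variety of dimension $\varphi(p-1)$, and every symplectic one in an Abelian variety of dimension $\varphi(p-1)/2$.
\end{enumerate}
\end{Main}

Thus (i) is optimal. Part (ii) is optimal up to a factor $O(\log\log p)$, and exactly so for instance if $p=11,13,19,31$. We do not decide whether the dimension needed for twisted forms of $\mu_p$ itself is unbounded in $p$. By Theorem \ref{mainA}, this cannot be detected over local fields.
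\medskip

The plan of the article is this.

Section \ref{sec:gen} describes twisted forms by characters and Kummer classes, following \cite{ls}, and computes these data for elliptic curves.

Sections \ref{sec:ample}, \ref{sec:igusa} and \ref{sec:13} prove Theorem \ref{mainA}, whose positive part for $p\leq11$ is \cite[Corollary 4.2]{li}. For $p\geq17$ we force too much ramification on a map to the Igusa curve. For $p=13$ this curve is elliptic, and we use the Cartier operator and monodromy instead.

Section \ref{sec:ptorsion} treats Question (B) for $p\leq7$.

Section \ref{sec:abelian} proves Theorem \ref{mainC} and deduces the rest of Theorem \ref{mainB}.

\section{Generalities}\label{sec:gen}

We begin by attaching invariants to twisted forms. For a field $L$ of characteristic $p$ we write $\Omega_L$ for its absolute differentials. The map $\dlog:L^\times/L^{\times p}\to\Omega_L$ is injective. The standard coordinate on $\mu_p$ is denoted by $T$.

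Let $G$ be a twisted form of $\mu_p\oplus\ZZ/p\ZZ$ over $K$. Over a separable closure, choose an isomorphism $\iota:\mu_p\to G^0$ and a generator $P$ of $G/G^0$. The Galois group acts on $\iota$ and $P$ through characters $\chi_1$ and $\chi_2$ with values in $\FF_p^\times$. Let $L/K$ be a Galois extension of degree prime to $p$ that kills both. The fibre of $G_L$ over $P$ is a $\mu_p$-torsor, and its class $q\in L^\times/L^{\times p}$ satisfies
\begin{equation}\label{eigen}
\sigma(q)\,=\,q^{\chi_2(\sigma)/\chi_1(\sigma)}\qquad\text{for all }\sigma\in\Gal(L/K).
\end{equation}
Conversely, $q$ defines an extension of $\ZZ/p\ZZ$ by $\mu_p$ over $L$ that is killed by $p$. As $\mu_p(L)=1$, this extension has no nontrivial automorphisms, so (\ref{eigen}) provides a unique descent datum. Hence twisted forms correspond to triples $(\chi_1,\chi_2,q)$ satisfying (\ref{eigen}), where $q$ is taken up to powers with exponent in $\FF_p^\times$. Taking norms shows that $q$ comes from the fixed field of the kernel of $\chi_2/\chi_1$.

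The form $G$ is symplectic if and only if $\chi_1\chi_2=1$. A pairing is determined by its values on $G^0\times G/G^0$, and given one, we take $P$ dual to $\iota$. See \cite[Sections 1--3]{ls} for these matters. To $h\in K^\times$ we attach the character $\chi_1(\sigma)=z/\sigma(z)$, where $z^{p-1}=h$. On the corresponding twisted form of $\mu_p$, the tangent vector $z\,T\partial_T$ is defined over $K$.

Now let $E$ be an ordinary elliptic curve over $K$ with invariant differential $\omega$ and Hasse invariant $h$. Then $E[p]^0$ is the twisted form attached to $h$, and we choose $\iota$ with $\iota^*(z\omega)=dT/T$. For $p\geq5$, the pair $(E,\omega)$ is the same as a pair $(c_4,c_6)$ with $c_4^3\neq c_6^2$, and $h=H(c_4,c_6)$ for a polynomial $H$ over $\FF_p$ of weight $p-1$. It is the reduction of the Eisenstein series $E_{p-1}$, where $c_4=E_4$ and $c_6=-E_6$. For example,
$$
H=c_4\quad(p=5),\qquad H=-c_6\quad(p=7),\qquad H=6c_4^3+8c_6^2\quad(p=13).
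$$
We use the following results of Igusa, see \cite{ig} and \cite[Chapter 12]{km}. The polynomial $H$ is squarefree. The smooth affine curve $H(x_4,x_6)=1$ is geometrically irreducible. Its smooth compactification $X$, the \emph{Igusa curve}, has genus $1$ for $p=13$ and genus at least $2$ for $p\geq17$.

The next formula is essentially known, compare \cite{br}. We fix the sign of the Weil pairing so that the Tate curve with parameter $q$ has class $q$.

\begin{Lemma}\label{formula}
The class $q$ of $E[p]$ satisfies $\dlog q=-\dlog j(E)$ if $p\leq3$, and
$$
\dlog q\,=\,\frac{2x_4\,dx_6-3x_6\,dx_4}{x_4^3-x_6^2},\qquad x_4=c_4/z^4,\quad x_6=c_6/z^6,
$$
if $p\geq5$.
\end{Lemma}

\begin{proof}
Let $p\geq5$. Pairs $(E,\iota)$ are classified by the irreducible curve $H(x_4,x_6)=1$, $x_4^3\neq x_6^2$, and both sides are pulled back from $1$-forms on this curve. The Tate curve defines an $\FF_p((q))$-point with $dj\neq0$, so it suffices to compare the two forms there. This is the classical identity $3E_6\,dE_4-2E_4\,dE_6=(E_4^3-E_6^2)\,dq/q$.

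If $p\leq3$, then $q$ is independent of $\iota$. Ordinary curves with the same $j$-invariant become isomorphic over a separable extension, so $\dlog q$ is pulled back from a form on $\Spec\FF_p[j,1/j]$. On the Tate curve we have $\dlog j=-(E_6/E_4)\dlog q$ and $E_4\equiv E_6\equiv1\bmod p$.
\end{proof}

The following lemma reduces function fields to curves.

\begin{Lemma}\label{curve}
Every function field $K$ has a purely inseparable extension $k(C)$, where $k$ is perfect and $C$ is a smooth, projective and geometrically connected curve over $k$, such that some $t\in K$ has $dt\neq0$ on $C$. In particular, $K$ admits a discrete valuation. If (A) fails for $k(C)$, then it fails for $K$.
\end{Lemma}

\begin{proof}
Let $K$ be finitely generated over $k_0$, with transcendence basis $t_1,\dots,t_d$. Let $k$ be the algebraic closure of $k_0(t_1,\dots,t_{d-1})$ inside the perfect closure of $K$. Then $k$ is perfect and $Kk$ has the form $k(C)$. Since $K$ generates $k(C)$ over $k$, some $t\in K$ has $dt\neq0$. A zero of $t$ gives a discrete valuation of $K$. Finally, each $h\in k(C)^\times$ has a power $h^{p^a}$ in $K$, and this power is congruent to $h$ modulo $(p-1)$-st powers.
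\end{proof}

\section{Ample fields}\label{sec:ample}

A field $K$ is \emph{ample}, or large \cite{po}, if every curve over $K$ with a smooth rational point has infinitely many rational points. Fields that are Henselian for a nontrivial valuation are ample, and so are infinite algebraic extensions of $\FF_p$. As in \cite[Theorem 3.1]{li}, we deform a supersingular curve.

\begin{Theorem}
Question (A) has a positive answer for every ample field $K$.
\end{Theorem}

\begin{proof}
We may assume $p\geq13$. Let $(a,b)\in\FF_p^2$ be the invariants $(c_4,c_6)$ of a supersingular curve over $\FF_p$. As $H$ is squarefree and weighted homogeneous, there is a vector $(a',b')\in\FF_p^2$ such that $H(a+a's,b+b's)$ has a simple zero at $s=0$. Given $h\in K^\times$, the curve
$$
H(a+a's,\,b+b's)\,=\,h\,w^{p-1}
$$
is smooth at $(s,w)=(0,0)$, and so has infinitely many rational points. Only finitely many of them have $w=0$ or $(a+a's)^3=(b+b's)^2$. Each of the others gives an elliptic curve with Hasse invariant in the class of $h$.
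\end{proof}

\section{Igusa curves}\label{sec:igusa}

Here we prove that (A) fails for all function fields if $p\geq17$. Throughout this section and the next, $C$ and $k$ are as in Lemma \ref{curve}, $p\geq13$ and $m:=(p-1)/2$.

\begin{Lemma}\label{morphism}
Let $f\in k(C)^\times$ be such that $y^m=f$ defines a geometrically connected cover $D\to C$ of smooth projective curves. If the class of $1/f$ is a Hasse invariant, then there is a nonconstant separable $k$-morphism $\psi:D\to X$ with
$$
\psi^*x_4\in y^2\,k(C)\qquad\text{and}\qquad\psi^*x_6\in y^3\,k(C).
$$
\end{Lemma}

\begin{proof}
After rescaling we have $H(c_4,c_6)=1/f$ with $c_4,c_6\in k(C)$, and then $H(c_4y^2,c_6y^3)=1$. This defines $\psi$, which is nonconstant because $m>3$. If both coordinates are $p$-th powers, replace them by their $p$-th roots. This preserves the equation, and also the subspaces $y^ik(C)$, which are the eigenspaces of $\mu_m\subset\FF_p^\times$. After finitely many steps $\psi$ is separable.
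\end{proof}

\begin{Lemma}\label{infinity}
At each point at infinity of $X_{\bar k}$, one of $x_4/x_6$, $1/x_4$, $1/x_6$ is a uniformiser. If $p\geq17$, the number $r$ of these points satisfies $r\leq2g_X-2$.
\end{Lemma}

\begin{proof}
Up to a constant, $H=x_4^ax_6^b\prod_i(x_4^3-\gamma_ix_6^2)$ with $a,b\in\{0,1\}$ and distinct $\gamma_i\neq0$. Put $s=x_4^3/x_6^2$ and $w=x_4/x_6$, so that $x_4=s/w^2$ and $x_6=s/w^3$. The equation $H=1$ expresses $w^m$ in terms of $s$. Hence $s$ has degree at most $m$. At a point at infinity there are three cases:
\begin{enumerate}
\item $s\neq0,\infty$. Then $w$ vanishes, and $H=1$ reads $w^m=\text{unit}\cdot\prod_i(s-\gamma_i)$.
\item $s=0$. Then $1/x_6$ vanishes, and $H^3=1$ reads $x_6^{-m}=\text{unit}\cdot s^a$.
\item $s=\infty$. Then $1/x_4$ vanishes, and $H^2=1$ reads $x_4^{-m}=\text{unit}\cdot s^{-b}$.
\end{enumerate}
Each right-hand side vanishes to order at most $m$. So the function named is a uniformiser, and $s$ has degree $m$ and is totally ramified at the point.

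Let $p\geq17$. If $r\leq2$, the inequality follows from $g_X\geq2$. If $r\geq3$, the Hurwitz formula for $s$ gives $2g_X-2\geq r(m-1)-2m\geq r+m-6\geq r$.
\end{proof}

\begin{Theorem}\label{seventeen}
Let $p\geq17$ and let $t\in k(C)$ satisfy $dt\neq0$. For all large $n$ prime to $p$, the class of $1/(t^n-1)$ is not a Hasse invariant over $\bar k(C)$. Hence (A) fails for every function field of characteristic $p\geq17$.
\end{Theorem}

\begin{proof}
We may assume $k=\bar k$. Let $c$ be the number of simple zeros of $f=t^n-1$. All other zeros and poles of $f$ are zeros of $dt$ or poles of $t$, so $c=n\deg t+O(1)$ as $n\to\infty$. For large $n$ the tame cover $D:y^m=f$ is therefore connected, and
\begin{equation}\label{genusD}
2g_D-2\,=\,(m-1)c+O(1).
\end{equation}

Suppose that $1/f$ is a Hasse invariant and take $\psi$ from Lemma \ref{morphism}. Let $P\in D$ lie over a simple zero of $f$, so that $\ord_Py=1$. The orders of $\psi^*x_4$ and $\psi^*x_6$ at $P$ are congruent to $2$ and $3$ modulo $m$. They cannot both be positive since $H=1$, so $\psi(P)$ lies at infinity. By Lemma \ref{infinity}, the ramification index $e_P$ of $\psi$ is congruent to $-1$, $-2$ or $-3$ modulo $m$. Thus $e_P\geq m-3$, and consequently $r\deg\psi\geq(m-3)c$. The Hurwitz formula yields
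$$
2g_D-2\,\geq\,(2g_X-2)\deg\psi+\sum_P(e_P-1)\,\geq\,(m-3)c+(m-4)c .
$$
As $m\geq8$, this contradicts (\ref{genusD}) for large $n$.
\end{proof}

\section{Characteristic $13$}\label{sec:13}

For $p=13$ the Igusa curve is the elliptic curve $6x_4^3+8x_6^2=1$ with origin at infinity. It has $j$-invariant $0$ and is thus ordinary. The group $\mu_6$ acts on it by $(x_4,x_6)\mapsto(\zeta^2x_4,\zeta^3x_6)$, and the morphism of Lemma \ref{morphism} is equivariant. The ramification count above now gives no contradiction. We rule out this morphism by one argument for finite $k$ and another for infinite $k$. By Lemma \ref{curve}, this will complete the proof of Theorem \ref{mainA}. Let $g$ be the genus of $C$.

\begin{Proposition}
If $p=13$ and $k$ is finite, then (A) fails for $k(C)$.
\end{Proposition}

\begin{proof}
Let $Q=\#k$. Choose an effective divisor $N$ of large degree $n$ and put
$$
V=H^0(C,\OO(6N)),\qquad W=H^0(C,\Omega^1(N)).
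$$
These spaces have dimensions $6n+1-g$ and $n+g-1$. The Cartier operator $\cC$ maps $\Omega^1(13N)$ to $\Omega^1(N)$. So each $f\in V$ defines an $\FF_{13}$-linear map
$$
T_f:W\to W,\qquad\xi\mapsto\cC(f^2\xi).
$$
As $X$ is ordinary, its regular form $\eta=dx_4/x_6$ satisfies $\cC\eta=\kappa\eta$ with $\kappa\in\FF_{13}^\times$. Put $\delta(f)=\det_{\FF_{13}}(T_f-\kappa)$.

Suppose that $f$ is neither a square nor a cube in $\bar k(C)$ and that $1/f$ is a Hasse invariant. We claim that $\delta(f)=0$. With $\psi$ as in Lemma \ref{morphism}, we have $\psi^*\eta=\xi/y$ for a nonzero rational form $\xi$ on $C$. Let $x\in C$, and let $e$ be the ramification index of $D\to C$ over $x$. Regularity of $\xi/y$ gives
$$
\ord_x\xi\,\geq\,\tfrac16\ord_xf-1+\tfrac1e\,>\,-\ord_xN-1 ,
$$
so $\xi\in W$. Moreover $\kappa\xi/y=\cC(\xi/y)=\cC(f^2\xi/y^{13})=T_f(\xi)/y$. This proves the claim.

Next we use the minimum distance of generalised Reed--Muller codes \cite{klp}: a nonzero polynomial function of degree at most $d$ on $\FF_p^M$ is nonzero at $p^{M-d/(p-1)}$ points or more. Indeed, reduce it to degree less than $p$ in each variable, and let $\prod X_i^{b_i}$ be its lexicographically leading monomial. By induction on $M$ it is nonzero at $\prod(p-b_i)$ points or more, and $p-b\geq p^{1-b/(p-1)}$ for $0\leq b\leq p-1$ by convexity.

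Now $\delta$ is a polynomial function on the $\FF_{13}$-vector space $V$. Its degree is at most $2\dim_{\FF_{13}}W$, and $\delta(0)\neq0$. Therefore
$$
\#\{f\in V\mid\delta(f)\neq0\}\,\geq\,Q^{\,6n+1-g-(n+g-1)/6}.
$$
If $f\neq0$ is a square or a cube in $\bar k(C)$, then $\operatorname{div}(f)+6N$ is twice or three times an effective divisor. There are only $O(Q^{3n})$ such $f$. So for large $n$ some $f$ with $\delta(f)\neq0$ is neither, and then $1/f$ is not a Hasse invariant.
\end{proof}

For infinite $k$ we compute a monodromy group from its moments, a method due to Larsen and Katz \cite{ka2}. We need the following theorem of Guralnick and Tiep \cite[Theorem 1.4]{gt}: if $r\geq5$ and $G\subset{\rm GL}_r(\CC)$ is a Zariski closed subgroup with reductive identity component and $\dim\End_G((\CC^r)^{\otimes4})\leq24$, then $G\supset{\rm SL}_r$.

\begin{Proposition}
If $p=13$ and $k$ is infinite, then (A) fails for $k(C)$.
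\end{Proposition}

\begin{proof}
Fix an effective divisor $N$ of degree $n$ with $6n\geq2g+8$. Spread out $C$ and $N$ to a smooth projective curve and a relative divisor over a finitely generated subring $R\subset k$. We take $R$ infinite unless $k$ is algebraic over $\FF_{13}$. Let $V$ be the vector bundle over $\Spec R$ of sections of $\OO(6N)$, and let $d$ be its rank. Let $U\subset V$ be the open set of sections with \'etale zero divisor.

The curves $D_f:y^6=f$ form a smooth projective family over $U$ with geometrically connected fibres. Fix a prime $\ell\neq13$, an isomorphism $\overline\QQ_\ell\cong\CC$ and a faithful character $\chi$ of $\mu_6$. The $\chi$-parts of $H^1(D_f,\overline\QQ_\ell)$ form a lisse sheaf $\cF$ on $U$, pure of weight one and of rank $r=2g-2+6n\geq6$. For $f\in U(\FF_Q)$, let $\Theta_f$ be the conjugacy class in the unitary group ${\rm U}(r)$ given by the Frobenius eigenvalues divided by $\sqrt Q$.

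\emph{Step 1. For each $s:R\to\FF_Q$, the geometric monodromy group $G$ of $\cF$ on the fibre $U_s$ contains ${\rm SL}_r$.}
Trivialise $\OO(N)$ at the rational points of $C_s$. The trace formula gives
$$
\tr\Theta_f\,=\,-Q^{-1/2}\sum_{x\in C_s(\FF_Q)}\chi_Q(f(x)),
$$
where $\chi_Q$ is a character of $\FF_Q^\times$ of order $6$, extended by zero. Let $f$ be uniformly distributed in $V_s(\FF_Q)$. By Riemann--Roch, its values at any eight distinct points are independent and uniform. The variables $\chi_Q(f(x))$ and their squares have mean zero.

Expand $|\sum_x\chi_Q(f(x))|^8$. There are $O(Q^3)$ terms involving at most three points. Any other term has mean zero unless it involves exactly four points, each once conjugated and once not. So the mean of $|\tr\Theta_f|^8$ over $U_s(\FF_Q)$ is at most $24+o(1)$ as $\FF_Q$ is replaced by larger and larger extensions.

By Deligne \cite[3.3.1, 3.4.1]{de}, $G^0$ is reductive and the upper limit of these means is the dimension of the space of $G$-invariants in $\cF^{\otimes4}\otimes(\cF^\vee)^{\otimes4}$. The theorem of Guralnick and Tiep now applies.

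\emph{Step 2. There is a constant $Q_0$ such that for each $s:R\to\FF_Q$ with $Q\geq Q_0$, some $f_0\in U_s(\FF_Q)$ admits no nonzero $\mu_6$-equivariant homomorphism $\Jac(D_{f_0})\to X$ over $\overline\FF_Q$.}
Let $\beta\sqrt Q$ be the Frobenius eigenvalue on the $\chi$-part of $H^1(X)$, which is a line. If $f$ admits such a homomorphism, then some eigenvalue of $\Theta_f/\beta$ is a root of unity. Its degree over $\QQ$ is at most $4g_{D_f}$, so its order divides an integer $M$ independent of $s$ and $f$. It thus suffices to find $f_0$ with $\Psi(\Theta_{f_0}/\beta)\neq0$, where
$$
\Psi(\Theta)\,=\,|\det(1-\Theta^M)|^2 .
$$

The function $\Psi$ is a finite linear combination of irreducible characters of ${\rm U}(r)$. The representations that are trivial on ${\rm SU}(r)$ contribute $\int_{{\rm SU}(r)}\Psi(\Theta u)\,du$. This is a positive continuous function of $\Theta$, hence at least some $\varepsilon>0$.

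For each other representation $\Lambda$, Step 1 shows that $H^{2d}_c(U_{\bar s},\Lambda(\cF))=0$. By \cite[3.3.1]{de} we get $\sum_f\tr\Lambda(\Theta_f/\beta)=O(Q^{d-1/2})$, and likewise $\#U_s(\FF_Q)=Q^d+O(Q^{d-1/2})$. The implied constants are sums of Betti numbers of the fibres, and are bounded independently of $s$ by constructibility. Hence $\sum_f\Psi(\Theta_f/\beta)\geq\varepsilon Q^d-O(Q^{d-1/2})$, which is positive for large $Q$.

\emph{Step 3.} If $R$ is infinite, it has a maximal ideal whose residue field $\FF_Q$ satisfies $Q\geq Q_0$. Otherwise we replace $R$ by a finite subfield $\FF_Q\subset k$ containing it, with $Q\geq Q_0$. In both cases $f_0$ lifts to some $f\in V(R)$, which lies in $U$ near the chosen closed point.

If $1/f$ were a Hasse invariant over $k(C)$, Lemma \ref{morphism} would give a nonzero equivariant homomorphism $\Jac(D_f)\to X$ over $k$. Specialisation is injective on homomorphisms of Abelian schemes, so this contradicts the choice of $f_0$.
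\end{proof}

\section{The $p$-torsion subgroup scheme}\label{sec:ptorsion}

We turn to Question (B) for $p\leq7$. A symplectic twisted form is given by $h=z^{p-1}\in K^\times$ and a class $q$ over $M:=K(z^2)$. Condition (\ref{eigen}) says that $\sigma(q)=q^{\epsilon(\sigma)}$, where $\epsilon(\sigma)=\sigma(z^2)/z^2$.

\begin{Theorem}\label{five}
If $p\leq5$, every symplectic twisted form over $K$ is isomorphic, together with its pairing, to $E[p]$ for an elliptic curve $E$ over $K$.
\end{Theorem}

\begin{proof}
If $p\leq3$, then $M=K$. Take $E$ with $j(E)=1/q$. It is ordinary, and has the right class by Lemma \ref{formula}. If $p=3$, a quadratic twist adjusts $\chi_1$.

Let $p=5$ and $c_4=h$. Then $x_4=1$, and we are free to choose $x_6\in z^2K$ with $x_6\neq\pm1$. By Lemma \ref{formula}, the class of the resulting curve is $(1+x_6)/(1-x_6)$.

Represent $q$ by an element of $M^\times$. If $M\neq K$, its conjugate $\bar q$ has class $q^{-1}$. Replacing $q$ by $(q/\bar q)^3$, we may then assume $q\bar q=1$. If $q=-1$, which is a fifth power, replace it by $1$. In all cases $x_6=(q-1)/(q+1)$ lies in $z^2K$ and has the required class.
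\end{proof}

For $p=7$ we take $c_6=-h$. Then $x_6=-1$, and $x:=x_4$ is an arbitrary element of $z^2K$ with $x^3\neq1$. Lemma \ref{formula} shows that the class of $E[7]$ is $P(x):=(1-x)(1-4x)^2(1-2x)^4$, because
\begin{equation}\label{seven}
\dlog P(x)\,=\,\frac{3\,dx}{x^3-1}.
\end{equation}
On the $x$-line this form has a zero at infinity and three simple poles. Their residues are the squares $1,2,4\in\FF_7^\times$.

\begin{Theorem}\label{sevenglobal}
Question (B) has a negative answer for every function field $K$ of characteristic $7$.
\end{Theorem}

\begin{proof}
Take $C$ and $t\in K$ as in Lemma \ref{curve}, extend the constants to $\bar k$, and put $d=\deg t$. For large $n$ prime to $7$, consider $h=1$ and
$$
q=\frac{t^n-1}{t^n+1},\qquad\dlog q=\frac{2n\,t^{n-1}\,dt}{t^{2n}-1}.
$$
If this group scheme lies in an elliptic curve, then $3\,dx/(x^3-1)=a\dlog q$ for some $x\in K$ and $a\in\FF_7^\times$. We bound $\deg x$ in two ways as $n\to\infty$.

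The form $\dlog q$ has $2nd+O(1)$ poles, all simple. So it has $2nd+O(1)$ zeros counted with multiplicity, and these lie in a finite set independent of $n$. A pole of $x$ of order $e$ is a zero of (\ref{seven}) of order at least $2e-1$. Hence $\deg x\leq nd+O(1)$.

On the other hand, $a\dlog q$ has $nd+O(1)$ poles with residue $a$, and as many with residue $-a$. One of $\pm a$ is a nonsquare. At a zero of $x^3-1$ of order $e$, the residue of (\ref{seven}) is $e$ times a square. So a nonsquare residue forces $e\geq3$. Hence $3\deg x\geq4nd-O(1)$, a contradiction.
\end{proof}

\begin{Proposition}\label{sevenlocal}
Question (B) has a positive answer for $K=k((t))$ if $k$ is perfect of characteristic $7$.
\end{Proposition}

\begin{proof}
If $M=K$, represent $q$ by an element of positive valuation. Since $P$ has a simple zero at $1$, Hensel's lemma solves $P(x)=q$.

Let $M\neq K$, and let $\mm$ be the maximal ideal of its valuation ring. As $\epsilon\neq1$, the valuation of $q$ is divisible by $7$. The residue field is perfect, so $q$ is represented by a principal unit. We find $x\in z^2K\cap\mm$ by successive approximation, starting from $x=0$.

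Suppose that $q/P(x)$ is represented by $1+w$, where $w$ has valuation $i\geq1$. If $7\mid i$, multiplication by a seventh power increases $i$. If $7\nmid i$, note that the classes of $q$ and $P(x)$ are both $\epsilon$-eigenvectors. A seventh power in $1+\mm^i$ lies in $1+\mm^{i+1}$, so $\sigma w\equiv\epsilon(\sigma)w\bmod\mm^{i+1}$. Thus $w$ is congruent modulo $\mm^{i+1}$ to its projection $w'$ to the eigenspace $z^2K$. Since $P'(0)=-3$, replacing $x$ by $x-w'/3$ increases $i$. The process converges, and the limit has class $q$ because the seventh powers are closed in $M^\times$.
\end{proof}

\begin{Remark}\label{error}
The simplest counterexample to \cite[Theorem 5.4]{li} is $h=1$, $q=t$ over $\FF_7(t)$. Indeed, $dt/t$ has no zero, whereas every nonzero pullback of (\ref{seven}) has one. The proofs in \cite[Section 5]{li} rely on the last assertion of Lemma 5.1 there, that a symplectic twisted form is determined by its underlying scheme. However, $q=t$ and $q=1+t$ define isomorphic schemes over $\FF_p(t)$ that are not isomorphic as group schemes. The results of \cite{li} on Question (A) and on finite fields are not affected.
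\end{Remark}

\section{Abelian varieties}\label{sec:abelian}

It remains to prove Theorem \ref{mainC}. Let $p\geq5$. A field with a discrete valuation and uniformiser $t$ embeds over $\FF_p(t)$ into $k((t))$ for some algebraically closed $k$. Our examples are defined over $\FF_p(t)$, so we may assume $K=k((t))$ throughout. We normalise valuations by $v(t)=1$.

Put $L=K(u)$ with $u^{p-1}=t$, and $\theta(\sigma)=\sigma(u)/u$. In the notation of Section \ref{sec:gen}, define
$$
G_{\rm I}=(\theta,\ \theta,\ t),\qquad
G_{\rm II}=\Big(\theta^{-1},\ \theta,\ \prod_{c=1}^{p-1}(1-u^2/c)^c\Big).
$$
Comparing residues shows that the class $q$ of $G_{\rm II}$ satisfies
\begin{equation}\label{GII}
\dlog q\,=\,\frac{d(u^2)}{1-t^2}.
\end{equation}
So (\ref{eigen}) holds, and $G_{\rm II}$ is symplectic.

The first lemma is an instance of the Kummer theory of Sekiguchi, Oort and Suwa \cite{sos}.

\begin{Lemma}\label{model}
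Let $R=k[[\pi]]$, and let $\cG$ be a finite flat model over $R$ of the extension of $\ZZ/p\ZZ$ by $\mu_p$ with class $q$. Let $\cG_1\subset\cG$ be the closure of $\mu_p$. Then $\Lie(\cG_1)=R\cdot\lambda T\partial_T$ for some nonzero $\lambda\in R$, and $q$ is represented by a unit in $1+\lambda^pR$.
\end{Lemma}

\begin{proof}
The group scheme $\cG_1$ is flat of order $p$ and killed by Frobenius, so it is determined by its $p$-Lie algebra. This is a lattice $R\cdot\lambda T\partial_T$ stable under the $p$-operator, whence $\lambda\in R$. Let $\cH_\lambda=\Spec R[S,1/(1+\lambda S)]$ be the smooth model of $\mathbb G_m$ with $T=1+\lambda S$. Comparing $p$-Lie algebras identifies $\cG_1$ with the kernel of Frobenius $\cH_\lambda\to\cH_{\lambda^p}$. On generic fibres this map is $T\mapsto T^p$.

The generator of $\ZZ/p\ZZ$ extends to an $R$-point of $\cG/\cG_1$. Its preimage in $\cG$ is a $\cG_1$-torsor with generic class $q$. Since $\cH_\lambda$ is smooth and $R$ is strictly Henselian, $H^1(R,\cH_\lambda)=0$. So this torsor is the fibre over a point of $\cH_{\lambda^p}(R)=(1+\lambda^pR)\cap R^\times$.
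\end{proof}

\begin{Theorem}\label{lower}
Let $A$ be an Abelian variety of dimension $g$ over $K$. If $G_{\rm I}\subset A$, then $g\geq\varphi(p-1)$. If $G_{\rm II}\subset A$, then $2g\geq\varphi_{\min}(p)$.
\end{Theorem}

\begin{proof}
Let $G\subset A$ be one of the two group schemes. Both conclusions hold if $g\geq\varphi(p-1)$, so assume $g<\varphi(p-1)$. Then $2g<p-1$.

Let $\ell\geq3$ be a prime that is a primitive root modulo $p$. The order of ${\rm GL}_{2g}(\FF_\ell)$ is prime to $p$, and $A$ has semistable reduction over $K(A[\ell])$ by \cite[IX.4.7]{sga}. Hence $A$ is semistable over $K'=k((\pi))$, where $\pi^N=t$ and $p\nmid N$. We may assume $(p-1)\mid N$ and $u=\pi^{N/(p-1)}$. Let $\cA$ be the identity component of the N\'eron model over $R=k[[\pi]]$. Let $\sigma:\pi\mapsto\zeta\pi$ generate $\Gal(K'/K)$. It acts semilinearly on $\cA$, and hence as a $k$-automorphism on the semi-Abelian variety $\cA_k$.

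We use the following observation twice. If a product of cyclotomic polynomials $\Phi_d$ with $d\mid N$ has a root of order $e$ in $k^\times$, then $\Phi_e$ is one of the factors. Its degree is then at least $\varphi(e)$.

Let $\cA[p]^f$ be the finite part of $\cA[p]$, a finite flat group scheme. By \cite[IX.11.6]{sga}, the quotient of $A_{K'}[p]$ by the generic fibre of $\cA[p]^f$ is canonically $\Lambda/p\Lambda$. Here $\Lambda$ is the character group of the toric part of the reduction of the dual Abelian variety, a lattice of rank at most $g$. If $G_{K'}$ mapped nontrivially to $\Lambda/p\Lambda$, then $\sigma$ would have the eigenvalue $\theta(\sigma)$ of order $p-1$ there. This would give $g\geq\varphi(p-1)$, which we have excluded. So the closure $\cG$ of $G_{K'}$ in $\cA$ is finite and flat, and Lemma \ref{model} applies.

For $G=G_{\rm I}$ this is already a contradiction, since $t=\pi^N$ is not a unit times a $p$-th power.

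Let $G=G_{\rm II}$. By (\ref{GII}), $\dlog q$ is a unit times $u^2\,d\pi/\pi$. By Lemma \ref{model}, it lies in $\lambda^pR\,d\pi$. Hence $p\,v(\lambda)<2/(p-1)$, and so
$$
0\,<\,\rho:=\frac1{p-1}-v(\lambda)\,\leq\,\frac1{p-1}.
$$
The denominator $e$ of $\rho$ is therefore at least $p-1$.

The closed immersion $\cG_1\subset\cA$ makes $\Lie(\cG_1)\otimes k$ a $\sigma$-stable line in $\Lie(\cA_k)$. It is spanned by the reduction of $(\lambda/u)\cdot uT\partial_T$, and $uT\partial_T$ is defined over $K$ because $\chi_1=\theta^{-1}$. So $\sigma$ acts on this line by $\zeta^{-N\rho}$, a root of unity of order $e$.

Consider the characteristic polynomial of $\sigma$ on the $\ell$-adic Tate module of $\cA_k$. It has integer coefficients and degree at most $2g$, and is thus a product of $\Phi_d$ with $d\mid N$. It annihilates $\sigma$ in $\End(\cA_k)$, and hence on $\Lie(\cA_k)$. By the observation above, $2g\geq\varphi(e)\geq\varphi_{\min}(p)$.
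\end{proof}

For $p\geq11$ we have $\varphi_{\min}(p)\geq4$, so $G_{\rm II}$ lies in no elliptic curve. Together with Lemma \ref{curve}, Theorems \ref{five} and \ref{sevenglobal} and Proposition \ref{sevenlocal}, this proves Theorem \ref{mainB}. The last result completes the proof of Theorem \ref{mainC}, since we can always raise the dimension by adding elliptic factors.

\begin{Theorem}
Every twisted form $G$ of $\mu_p\oplus\ZZ/p\ZZ$ over $K=k((t))$ lies in an Abelian variety of dimension at most $\varphi(p-1)$. If $G$ is symplectic, dimension $\varphi(p-1)/2$ suffices.
\end{Theorem}

\begin{proof}
Write $G=(\chi_1,\chi_2,q)$. As $k$ is algebraically closed, both characters factor through $\Gamma=\Gal(L/K)$.

Suppose first that $\chi_1=\chi_2$. Then $q$ is represented by an element of $K$ of positive valuation, and $G$ is the twist by $\chi_1$ of $E_q[p]$, where $E_q$ is the Tate curve. The prime $p$ splits completely in $\OO=\ZZ[\zeta_{p-1}]$. Choose a character $\Gamma\to\OO^\times$ that reduces to $\chi_1$ modulo a prime over $p$. The twist of $E_q\otimes\OO$ by this character has dimension $\varphi(p-1)$ and contains $G$. If $G$ is symplectic, then $\chi_1^2=1$ and a quadratic twist of $E_q$ suffices.

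Now let $\chi_1\neq\chi_2$, and lift both characters to $\ZZ_p^\times$. By (\ref{eigen}), the valuation of $q$ in $L$ is divisible by $p$. So $q$ is represented by an element of the $\chi_2/\chi_1$-eigenspace of the $\ZZ_p[\Gamma]$-module $U=1+uk[[u]]$.

For each character $\chi:\Gamma\to\ZZ_p^\times$, we claim that there is an ordinary Abelian variety $B_\chi$ over $k$ of dimension at most $\varphi(p-1)/2$, with an action of $\Gamma$ and an invariant polarisation of degree prime to $p$, such that $\chi$ occurs in $\Hom(\mu_{p^\infty},B_\chi)$. If $\chi$ has order $n\leq2$, take an ordinary elliptic curve. Otherwise reduce an Abelian variety with complex multiplication by $\ZZ[\zeta_n]$, with a Riemann form chosen by weak approximation to be perfect at $p$. The reduction is ordinary because $p$ splits completely in $\QQ(\zeta_n)$. We let $\Gamma$ act through a suitable surjection onto $\mu_n$.

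Put $B=B_{\chi_1}\times B_{1/\chi_2}$ and $Y=\Hom(\mu_{p^\infty},B)$. The polarisation identifies $T_pB(k)$ with $Y^\vee$. Choose a basis of $Y$ consisting of eigenvectors, whose first two members $y_1,y_2$ have characters $\chi_1$ and $1/\chi_2$. By Serre--Tate theory \cite[Theorem 2.1]{ka1}, polarised lifts of $B$ to $k[[u]]$ correspond functorially to symmetric tensors in $Y\otimes Y\otimes U$. The tensor is the class of the $p$-divisible group of the lift, viewed as an extension of its \'etale part by its multiplicative part. Take the lift given by
$$
(y_1\otimes y_2+y_2\otimes y_1)\otimes q .
$$
This tensor is $\Gamma$-invariant, so the action of $\Gamma$ on $B$ lifts uniquely to a semilinear action. The generic fibre therefore descends to an Abelian variety $A$ over $K$, of dimension at most $\varphi(p-1)$.

The group scheme $A[p]$ is an extension of $Y^\vee/pY^\vee$ by $\mu_p\otimes Y$. The dual basis vector $y_2^*$ has character $\chi_2$, and the fibre over it has class $y_1\otimes q$. So the preimage of $\langle y_2^*\rangle$ is the pushout of $G$ along $\mu_p\otimes y_1\subset\mu_p\otimes Y$, and it contains $G$.

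If $G$ is symplectic, then $1/\chi_2=\chi_1$. The same argument then works with $B=B_{\chi_1}$ and the tensor $y_1\otimes y_1\otimes q$.
\end{proof}

\end{document}
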